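\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kt}{\kappa^{\mathrm t}}
\newcommand{\Ss}{\mathcal S}

\begin{document}

\title[Eta invariant over cofinite quotients]
{A short computation of the Eta invariant over cofinite quotients
of $\mathrm{PSL}(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification.
Primary: 58J28, 58J50. Secondary: 11F72.}


\begin{abstract}
We give a short proof of the theorem of Loya, Moroianu and Park on
the adiabatic limit of the eta invariant over a noncompact cofinite
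quotient of $\mathrm{PSL}(2,\R)$. The proof also shows that the eta
function is \emph{regular} at the origin and gives its \emph{exact}
value there.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The eta invariant of Atiyah, Patodi and Singer \cite{APS} measures
the spectral asymmetry of a Dirac operator. It is seldom computable,
but on a fibration it simplifies in the \emph{adiabatic limit}, where
the fibers become small. For compact manifolds this limit is
understood through the work of Witten \cite{W}, Bismut and Freed
\cite{BF}, Cheeger \cite{Ch}, Bismut and Cheeger \cite{BC} and Dai
\cite{Dai}. Circle bundles over compact surfaces were treated
explicitly by Hitchin \cite{Hit}, Seade and Steer \cite{SS} and
Nicolaescu \cite{Nic}.

Loya, Moroianu and Park \cite{LMP} considered a noncompact base. Let
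$\Gamma\subset G=\mathrm{SL}(2,\R)$ be a cofinite discrete subgroup
containing $\pm1$, with $\Gamma/\{\pm1\}$ torsion free. Then
$X=\Gamma\backslash G$ is a circle bundle over a hyperbolic surface
$\Sigma_{g,\kappa}$ of genus $g$ with $\kappa$ cusps. Let $D_r$ be
the Dirac operator for the metric whose fibers are scaled by $r$, and
let $\kt$ be the number of cusps along which the spin structure is
trivial. The spin structure is \emph{totally nontrivial} if $\kt=0$.
Since $D_r$ may have continuous spectrum, its eta function
$\eta(D_r,s)$ is defined by a regularized trace, recalled in Section
\ref{s:dirac}. We prove the following result.

\begin{theorem}\label{t:main}
Let the spin structure be trivial along the fiber, and let
$0<r<\sqrt2$.
\begin{enumerate}
\item The function $\eta(D_r,s)$, defined for $\Re(s)>3$, extends
meromorphically to $\C$. It has at most a double pole at $s=1$, at
most simple poles at $s=-1,-2,\ldots$, and no other poles. If
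$\kt=0$, then the pole at $s=1$ is at most simple as well.
\item The eta invariant $\eta(D_r):=\eta(D_r,0)$ is
\begin{equation}\label{e:value}
\eta(D_r)=-\frac{\Vol(\Sigma_{g,\kappa})}{12\pi}
\Big(1-r^2-\frac{r^4}{2}\Big),
\end{equation}
where the volume refers to the metric of curvature $-1$. In
particular,
\begin{equation}\label{e:limit}
\lim_{r\to0}\eta(D_r)=-\frac{\Vol(\Sigma_{g,\kappa})}{12\pi}
=\frac16\,(2-2g-\kappa).
\end{equation}
\end{enumerate}
\end{theorem}

This contains the main result \cite[Theorem 1.2]{LMP}, which gives
the continuation for small $r$, allows further simple poles at
$s=0,2$, and proves \eqref{e:limit} for the regular part at $s=0$.
The value for fixed $r$ was left open there. Regularity at $s=0$ was
later proved for manifolds with conformal cusps, under an
invertibility assumption, in \cite{LMP2}, where it is noted that the
method does not seem to extend easily to the present spaces.

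We keep the normalization of \cite{LMP}, in which the regularized
trace counts every spinor twice (see Section \ref{s:dirac}). Thus,
when the spectrum is discrete, the usual series
$\sum\sgn(\lambda)|\lambda|^{-s}$ equals $\frac12\eta(D_r,s)$.

The proof in \cite{LMP} applies Hoffmann's trace formula on the group
\cite{Hof} to the odd heat kernel. It expands and estimates each
principal series term, including a weighted character, with control
as $r\to0$, and it continues double Dirichlet series coming from the
discrete series. We work instead with $B_r=D_r+r/2$, for one fixed
$r$. The eta function of $B_r$ involves only the difference between
the spectra in two consecutive weights, so it is an explicit
expression in the Riemann zeta function. The same differences sum as
a geometric series in the heat trace of $B_r^2$. The binomial series
then expresses $\eta(D_r)$ through $\eta(B_r,0)$ and three residues.
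No estimate uniform in $r$ is needed. Besides the spectral theory
that enters the definition, we quote only the Riemann--Roch theorem
and the classical Selberg trace formula in weight zero, with its Weyl
bound. From \cite{LMP} we use only the definitions.

Several of the devices are borrowed. The splitting by weights is
standard \cite{AB,SS,LMP}. The operator $B_r$ is Nicolaescu's
\emph{adiabatic Dirac operator}, whose eta function over a compact
base he expressed through the Riemann zeta function
\cite[Appendix C]{Nic}. The binomial expansion goes back at least to
the computation for Berger spheres in \cite{Hit}. It is applied to
the discrete series in \cite{LMP}, where Poisson summation over the
weights also appears. Lemma \ref{l:step} collects classical facts on
the Maass operators \cite{Roe,Hej}, and we include its proof.

In Section \ref{s:dirac} we write the regularized trace in terms of
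one measure for each weight, and in Section \ref{s:measures} we
compare these measures. Sections \ref{s:eta} and \ref{s:zeta} treat
the eta and zeta functions of $B_r$. Theorem \ref{t:main} is proved
in Section \ref{s:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dirac operator and Regularized trace}\label{s:dirac}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we recall the definitions and split them by weights.
Throughout we put
\[
v=\frac{\Vol(\Sigma_{g,\kappa})}{4\pi}=g-1+\frac\kappa2>0,\qquad
a=1+r^{-2},\qquad b=\sqrt{1+r^2}=r\sqrt a .
\]

In Iwasawa coordinates $(x+iy,\theta)$ on $G$, the metric is
$(dx^2+dy^2)/4y^2+r^2(d\theta+dx/2y)^2$. The left invariant operators
\begin{equation}\label{e:fields}
Z=-i\partial_\theta,\qquad
2X_\pm=e^{\pm2i\theta}\big(2y\partial_x\mp2iy\partial_y
-\partial_\theta\big)
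\end{equation}
satisfy $[Z,X_\pm]=\pm2X_\pm$, $[X_+,X_-]=Z$ and $X_+^*=-X_-$. A spin
structure \emph{trivial along the fiber} is the left invariant one
twisted by a character $\rho:\Gamma/\{\pm1\}\to\{\pm1\}$. It is
\emph{trivial along a cusp} if $\rho$ is trivial on the stabilizer of
that cusp. Spinors are pairs of elements of
$L^2(\Gamma\backslash G,\rho)$, and the operator of
\cite[Section 2]{LMP} is
\[
D_r=B_r-\frac r2,\qquad
B_r=\begin{pmatrix} r^{-1}(Z+1)&2X_-\\-2X_+&-r^{-1}(Z-1)\end{pmatrix}.
\]

We normalize the Casimir operator as
\begin{equation}\label{e:casimir}
P=-4X_-X_+-(Z+1)^2=-4X_+X_--(Z-1)^2 .
\end{equation}
It acts on $y^{\frac12+i\tau}e^{ik\theta}$ by $4\tau^2$. For even
$k$, let $L_k\subset L^2(\Gamma\backslash G,\rho)$ be the space of
functions of weight $k$, that is, with $Z=k$. On $L_0$ we have
$P=4\Delta-1$, where $\Delta$ is the Laplacian of $\Sigma_{g,\kappa}$
twisted by $\rho$. The spinors split into the spaces
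$L_{m-1}\oplus L_{m+1}$ with $m$ odd. On such a space,
\eqref{e:casimir} gives
\begin{equation}\label{e:block}
B_r=\begin{pmatrix} m/r&2X_-\\-2X_+&-m/r\end{pmatrix},\qquad
B_r^2=am^2+P,\qquad P\geq-m^2 .
\end{equation}
Put $\Lambda_m=(am^2+P)^{1/2}$. If a function $F$ has even part $F_+$
and odd part $F_-$, then
$F(B_r)=F_+(\Lambda_m)+B_r\Lambda_m^{-1}F_-(\Lambda_m)$. Its diagonal
entries are therefore
\begin{equation}\label{e:diag}
F_+(\Lambda_m)\pm\frac{m}{r\Lambda_m}F_-(\Lambda_m)
\qquad\text{on } L_{m\mp1}.
\end{equation}

For $\xi\in\C^{\kt}$ let $E_k(\xi,w)$ be the Eisenstein series formed
from $y^we^{ik\theta}\xi$ at the $\kt$ trivial cusps, each scaled to
width one. Its constant terms at these cusps are
\begin{equation}\label{e:const}
\big(y^w\xi+y^{1-w}C_k(w)\xi\big)e^{ik\theta}.
\end{equation}
The scattering operator $C(w)$ acts in weight $k$ by the matrix
$C_k(w)$. It is regular and unitary on $\Re(w)=\frac12$, and
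$C(1-w)C(w)=1$, whence $C'(1-w)C(w)=C(w)^{-1}C'(w)$.

Let $f$ be the pointwise trace of the convolution kernel of
$D_re^{-tD_r^2}$ on $G$. The regularized trace of \cite[(4.5)]{LMP}
is
\begin{multline}\label{e:def}
\Tr\big(D_re^{-tD_r^2}\big)=\Tr\pi^{\mathrm{dis}}(f)
+\frac14\Tr\big(C(\tfrac12)\pi^{\mathrm{cst}}_{\frac12}(f)\big)\\
-\frac1{4\pi}\int_\R\Tr\big((C^{-1}C')(\tfrac12+i\tau)\,
\pi^{\mathrm{cst}}_{\frac12+i\tau}(f)\big)\,d\tau ,
\end{multline}
and the eta function is
\begin{equation}\label{e:etadef}
\eta(D_r,s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty
t^{\frac{s-1}2}\Tr\big(D_re^{-tD_r^2}\big)\,dt .
\end{equation}
Here $\pi^{\mathrm{dis}}$ is the discrete part of the regular
representation, and $\pi_w^{\mathrm{cst}}$ is the sum of the
principal series attached to the trivial cusps. In \cite{LMP} these
representations and $C$ are taken for $\rho\oplus\rho$, although $f$
is already scalar. So \eqref{e:def} is twice the same expression for
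$\rho$, which is the factor mentioned in the introduction.

We now evaluate \eqref{e:def} in a basis of weight vectors. Let
$p_{k,j}$ be the eigenvalues of $P$ on $L_k$, with multiplicity, and
let $\varphi_k=\det C_k$. Define a signed measure $\mu_k$ on $\R$,
independent of $r$, by
\begin{equation}\label{e:mu}
\int q\,d\mu_k=\sum_jq(p_{k,j})+\frac{q(0)}4\tr C_k(\tfrac12)
-\frac1{4\pi}\int_\R q(4\tau^2)\,
\frac{\varphi_k'}{\varphi_k}(\tfrac12+i\tau)\,d\tau .
\end{equation}
Take $F(\lambda)=(\lambda-\frac r2)e^{-t(\lambda-r/2)^2}$. In an
irreducible unitary representation, the convolution kernel acts as
$F(B_r)$, because the matrix coefficients of an eigenvector of $B_r$
are bounded eigenspinors on $G$. Hence $f$ acts as the sum of the two
diagonal entries \eqref{e:diag}, and \eqref{e:def} reads
\begin{equation}\label{e:trace}
\Tr F(B_r)=2\sum_{m\ \mathrm{odd}}\Big(
\int F_+(\Lambda_m)\,d(\mu_{m+1}+\mu_{m-1})
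-\int\frac{mF_-(\Lambda_m)}{r\Lambda_m}\,d(\mu_{m+1}-\mu_{m-1})\Big),
\end{equation}
where now $\Lambda_m$ is the function $p\mapsto(am^2+p)^{1/2}$. We
use \eqref{e:trace} as the definition of $\Tr F(B_r)$ for other
functions $F$ as well. Its convergence is checked in Proposition
\ref{p:nu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral measures $\mu_k$}\label{s:measures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we reduce all the measures $\mu_k$ to $\mu_0$.

\begin{lemma}\label{l:step}
We have $\mu_{-k}=\mu_k$, and for odd $m>0$,
\begin{equation}\label{e:step}
\int q\,d(\mu_{m+1}-\mu_{m-1})=\Big(vm-\frac{\kt}2\Big)q(-m^2)
+\frac{\kt}{2\pi}\int_\R\frac{q(m^2u^2)}{1+u^2}\,du .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the scattering terms. By \eqref{e:fields}, $2X_+$ maps
$y^we^{ik\theta}$ to $-i(k+2w)y^we^{i(k+2)\theta}$. By left
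invariance it maps $E_k(\xi,w)$ to $-i(k+2w)E_{k+2}(\xi,w)$.
Comparing the constant terms \eqref{e:const}, we get
\[
C_{k+2}(w)=\frac{k+2-2w}{k+2w}\,C_k(w)
\]
for all even $k$. This gives $C_{-k}=C_k$ by induction. Complex
conjugation matches the eigenfunctions in $L_k$ and $L_{-k}$, so
$\mu_{-k}=\mu_k$. It also gives $C_{m+1}(\frac12)=C_{m-1}(\frac12)$
and
\[
\Big(\frac{\varphi_{m+1}'}{\varphi_{m+1}}
-\frac{\varphi_{m-1}'}{\varphi_{m-1}}\Big)(\tfrac12+i\tau)
=-\frac{4m\kt}{m^2+4\tau^2}.
\]
With $2\tau=mu$, this produces the integral in \eqref{e:step}.

Next we compare the eigenvalues. The operators $2X_+$ and $-2X_-$ are
adjoint maps between the $p$-eigenspaces of $P$ in $L_{m-1}$ and
$L_{m+1}$. By \eqref{e:casimir}, both of their products equal
$m^2+p$. So the multiplicities agree unless $p=-m^2$, where they
differ by
\begin{equation}\label{e:index}
\dim\ker\big(X_-|_{L_{m+1}}\big)-\dim\ker\big(X_+|_{L_{m-1}}\big).
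\end{equation}
On $L_{m-1}$ we have
$\|X_+\phi\|^2=\|X_-\phi\|^2+(m-1)\|\phi\|^2$, so the second kernel
consists of constants. Its dimension $\delta$ is $1$ if $m=1$ and
$\rho$ is trivial, and $0$ otherwise.

By \eqref{e:fields}, the first kernel consists of the square
integrable functions $y^{\frac{m+1}2}\phi(x+iy)e^{i(m+1)\theta}$ with
$\phi$ holomorphic. Since $m+1\geq2$, these $\phi$ are the cusp forms
of weight $m+1$ and character $\rho$. They are the holomorphic
sections of a line bundle $\mathcal L$ on the compactified surface. A
meromorphic form of this weight has total order $(m+1)v$. A cusp form
must vanish to order at least $1$ at the trivial cusps and at least
$\frac12$ at the others. Hence
\[
\deg\mathcal L=(m+1)v-\kt-\frac{\kappa-\kt}2
=2g-2+(m-1)v+\frac{\kappa-\kt}2 .
\]
This exceeds $2g-2$ unless $m=1$ and $\kt=\kappa$. In that case
$\mathcal L$ is the canonical bundle twisted by the unitary flat
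bundle of $\rho$. In all cases Serre duality gives
$h^1(\mathcal L)=\delta$. By the Riemann--Roch theorem,
\eqref{e:index} equals $\deg\mathcal L+1-g=vm-\kt/2$.
\end{proof}

In weight zero we have the classical Weyl bound \cite{Hej,Ven}
\[
\#\{j: p_{0,j}\leq T^2\}+\int_{-T}^T
\Big|\frac{\varphi_0'}{\varphi_0}(\tfrac12+i\tau)\Big|\,d\tau=O(T^2)
\qquad\text{for } T\geq1 .
\]
By Lemma \ref{l:step}, the total variation of $\mu_k$ on
$(-\infty,T^2]$ is then $O(T^2+k^2)$. By \eqref{e:block}, we have
$\Lambda_m\geq|m|/r$ on the support of $\mu_{m\pm1}$. So
$\Lambda_m\leq T$ forces $|m|\leq rT$ and $p\leq T^2$. Inserting
these bounds in \eqref{e:trace}, we obtain

\begin{proposition}\label{p:nu}
For each $r>0$ we have $\Tr F(B_r)=\int F\,d\nu_r$, where $\nu_r$ is
a signed measure supported in $\{|\lambda|\geq1/r\}$ whose total
variation on $[-T,T]$ is $O(T^3)$. The sums and integrals in
\eqref{e:trace} converge absolutely if $F(\lambda)=O(|\lambda|^{-c})$
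for some $c>3$.
\end{proposition}

In particular, the functions
\[
\eta(B_r,s)=\int\sgn(\lambda)|\lambda|^{-s}\,d\nu_r,\qquad
\zeta(B_r,s)=\int|\lambda|^{-s}\,d\nu_r
\]
are holomorphic for $\Re(s)>3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eta function of $B_r$}\label{s:eta}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For odd $F$, only the differences \eqref{e:step} occur in
\eqref{e:trace}, and $m$ and $-m$ contribute equally. Taking
$F(\lambda)=\sgn(\lambda)|\lambda|^{-s}$, we read off
\begin{equation}\label{e:etaB}
\eta(B_r,s)=-4v\,r^s\zeta_0(s-1)
+2\kt\,\zeta_0(s)\Big(r^s-\frac{I(s)}{\pi r}\Big),
\end{equation}
where
\[
\zeta_0(s)=\sum_{m>0\ \mathrm{odd}}m^{-s}=(1-2^{-s})\zeta(s),\qquad
I(s)=\int_\R\frac{(a+u^2)^{-\frac{s+1}2}}{1+u^2}\,du .
\]
At infinity the last integrand has an expansion in the powers
$|u|^{-s-3-2n}$, $n\geq0$. So $I(s)$ is meromorphic with at most
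simple poles at $s=-2,-4,\ldots$. The function $\zeta_0$ vanishes at
$s=0,-2,-4,\ldots$. Its only pole is at $s=1$, with residue
$\frac12$, and $\zeta_0(-1)=\frac1{12}$. Hence \eqref{e:etaB} gives

\begin{proposition}\label{p:eta}
The function $\eta(B_r,s)$ is meromorphic on $\C$, with at most
simple poles at $s=1,2$ and no others. Moreover,
\[
\eta(B_r,0)=-\frac v3,\qquad \Res_{s=2}\eta(B_r,s)=-2vr^2 .
\]
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeta function of $B_r$}\label{s:zeta}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we find the poles of $\zeta(B_r,s)$ from the small
time expansion of
\begin{equation}\label{e:heat}
\Tr e^{-tB_r^2}=2\sum_{m\ \mathrm{odd}}e^{-atm^2}
\big(\vartheta_{m-1}(t)+\vartheta_{m+1}(t)\big),\qquad
\vartheta_k(t)=\int e^{-tp}\,d\mu_k(p).
\end{equation}

Let $\Ss$ be the space of functions of $t>0$ that have an asymptotic
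expansion $\sum_{n\geq0}c_nt^n$ as $t\to0$. Let
$H_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$. If $\phi$ is a smooth function
of polynomial growth on $\R$ and $c>0$, then Taylor's formula gives
\begin{equation}\label{e:taylor}
\int_0^\infty\phi(u)H_{ct}(u)\,du\ \in\
\begin{cases}\Ss&\text{if $\phi$ is even},\\
t^{1/2}\Ss&\text{if $\phi$ is odd},\end{cases}
\end{equation}
and the expansion is obtained by termwise integration.

We start with weight zero. Put $h(\tau)=e^{-4t\tau^2}$, so that
$\frac1{2\pi}\int_\R h(\tau)e^{-iu\tau}d\tau=H_{4t}(u)$. The Selberg
trace formula for $\Delta$ \cite{Hej,Ven} states that
\begin{multline}\label{e:selberg}
\vartheta_0(t)=-v\int_\R\frac{H_{4t}'(u)}{\sinh(u/2)}\,du
+\sum_{[\gamma]}\frac{\rho(\gamma)\,\ell_{\gamma_0}
H_{4t}(\ell_\gamma)}{2\sinh(\ell_\gamma/2)}
-\kappa H_{4t}(0)\log2\\
+\kt\Big(\frac14-\frac1{2\pi}\int_\R h(\tau)\psi(1+i\tau)\,d\tau\Big).
\end{multline}
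Here $[\gamma]$ runs over the hyperbolic conjugacy classes of
$\Gamma/\{\pm1\}$, $\ell_\gamma$ is the translation length,
$\gamma_0$ is the primitive element underlying $\gamma$, and $\psi$
is the digamma function.

The hyperbolic sum is $O(t^\infty)$, since the lengths are bounded
below and their number grows at most exponentially. In the last
bracket we insert $\frac14=\frac12\int_0^\infty H_{4t}\,du$ and
Gauss's formula
$\psi(1+i\tau)=\int_0^\infty\big(\frac{e^{-u}}u
-\frac{e^{-iu\tau}}{e^u-1}\big)du$. The bracket becomes
\[
\int_0^\infty\Big(\frac12\coth\frac u2-\frac1u\Big)H_{4t}(u)\,du
+H_{4t}(0)\int_0^\infty\big(e^{-u^2/16t}-e^{-u}\big)\frac{du}u .
\]
The first integral lies in $t^{1/2}\Ss$ by \eqref{e:taylor}. The
second is $\frac12\log t$ plus a constant, as its derivative in $t$
is $1/2t$. Therefore
\begin{equation}\label{e:theta0}
2\vartheta_0(t)\equiv\frac vt\int_0^\infty\frac{uH_t(u)}{\sinh u}\,du
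+\frac{\kt\log t}{4\sqrt{\pi t}}\pmod{t^{-1/2}\Ss}.
\end{equation}

\begin{lemma}\label{l:heat}
For fixed $r>0$,
\[
\Tr e^{-tB_r^2}\equiv\frac{\sqrt\pi\,vr}{t^{3/2}}
\int_0^\infty u\coth u\;H_{b^2t}(u)\,du
+\frac{\kt}{4\sqrt a}\,\frac{\log t}t\pmod{t^{-1}\Ss}.
\]
\end{lemma}

\begin{proof}
For $j>0$ we have the Gaussian integrals
\begin{gather*}
e^{tj^2}=2\int_0^\infty\cosh(ju)H_t(u)\,du,\qquad
je^{tj^2}=\frac1t\int_0^\infty u\sinh(ju)H_t(u)\,du,\\
\frac1{2\pi}\int_\R\frac{e^{-tj^2u^2}}{1+u^2}\,du
=\int_0^\infty e^{-ju}H_t(u)\,du,
\end{gather*}
the last by Plancherel's theorem. So \eqref{e:step} says that, for
odd $j>0$,
\[
\vartheta_{j+1}(t)-\vartheta_{j-1}(t)
=\int_0^\infty\Big(\frac{vu}t-\kt\Big)\sinh(ju)H_t(u)\,du .
\]
The sum of $\sinh(ju)$ over odd $j$ with $0<j<|k|$ is
$(\cosh ku-1)/(2\sinh u)$. Adding the cases $k=m\pm1$, we get for
every odd $m$
\begin{equation}\label{e:sum}
\vartheta_{m-1}(t)+\vartheta_{m+1}(t)=2\vartheta_0(t)
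+\int_0^\infty\Big(\frac{vu}t-\kt\Big)
\frac{\cosh(mu)\cosh u-1}{\sinh u}\,H_t(u)\,du .
\end{equation}

Now we sum over $m$. The Poisson summation formula gives
\[
2\sum_{m\ \mathrm{odd}}e^{-atm^2}\cosh(mu)
=\sqrt{\frac\pi{at}}\;e^{u^2/4at}\big(1+\epsilon_t(u)\big),\qquad
\epsilon_t(u)=2\sum_{n\geq1}(-1)^ne^{-\frac{\pi^2n^2}{4at}}
\cos\frac{\pi nu}{2at}.
\]
Both $\epsilon_t$ and $\partial_u\epsilon_t$ are $O(t^\infty)$,
uniformly in $u$. Since $1-a^{-1}=b^{-2}$, we have
$e^{u^2/4at}H_t(u)=bH_{b^2t}(u)$. Put
\[
N_t(u)=bH_{b^2t}(u)\coth u-\frac{H_t(u)}{\sinh u}\ \geq0 .
\]
The coefficients of $v$ and $\kt$ in the integrand of \eqref{e:sum}
have constant sign, so we may sum under the integral. Thus
$\sqrt{at/\pi}\,\Tr e^{-tB_r^2}$ equals
\[
2\vartheta_0(t)\big(1+\epsilon_t(0)\big)
+\int_0^\infty\Big(\frac{vu}t-\kt\Big)
\Big(N_t(u)\big(1+\epsilon_t(u)\big)
+\frac{\epsilon_t(u)-\epsilon_t(0)}{\sinh u}H_t(u)\Big)du .
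\]

The functions $\coth u$ and $1/\sinh u$ differ from $1/u$ by smooth
bounded odd functions, and
$\int_0^\infty(bH_{b^2t}-H_t)\,du/u=H_t(0)\log b$ by Frullani's
formula. Hence \eqref{e:taylor} shows that
\[
\int_0^\infty N_t\,du\in t^{-1/2}\Ss,\qquad
\int_0^\infty uN_t\,du\in\Ss .
\]
As $N_t\geq0$ and
$|\epsilon_t(u)-\epsilon_t(0)|\leq u\sup|\partial_u\epsilon_t|$, all
the terms containing $\epsilon_t$ contribute $O(t^\infty)$. We are
left with
\[
\sqrt{\frac{at}\pi}\,\Tr e^{-tB_r^2}\equiv2\vartheta_0(t)
+\frac vt\int_0^\infty uN_t(u)\,du\pmod{t^{-1/2}\Ss}.
\]
The integral in \eqref{e:theta0} cancels the contribution of the
second term of $N_t$. Since $b/\sqrt a=r$, the lemma follows.
\end{proof}

Since $u\coth u=1+u^2/3+\cdots$ is even, the integral in Lemma
\ref{l:heat} lies in $\Ss$, and its expansion begins with
$\frac12+\frac13b^2t$. By Proposition \ref{p:nu}, the heat trace
decays exponentially as $t\to\infty$, and
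\[
\zeta(B_r,s)=\frac1{\Gamma(s/2)}\int_0^\infty
t^{\frac s2-1}\Tr e^{-tB_r^2}\,dt\qquad\text{for }\Re(s)>3 .
\]
A term $t^{-n/2}$ in the expansion contributes $2/(s-n)$ to this
integral, and $t^{-1}\log t$ contributes $-4/(s-2)^2$. The factor
$1/\Gamma(s/2)$ removes the poles at $s=0,-2,\ldots$. We conclude

\begin{proposition}\label{p:zeta}
The function $\zeta(B_r,s)$ is meromorphic on $\C$. It has at most
simple poles at $s=3,1,-1,-3,\ldots$, at most a double pole at $s=2$,
and no others. If $\kt=0$, the pole at $s=2$ is at most simple.
Moreover,
\[
\Res_{s=3}\zeta(B_r,s)=2vr,\qquad
\Res_{s=1}\zeta(B_r,s)=\frac23\,vr(1+r^2).
\]
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eta function of $D_r$}\label{s:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to undo the shift by $r/2$.

\begin{proof}[Proof of Theorem \ref{t:main}]
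Since $r<\sqrt2$, we have $|\lambda|\geq1/r>r/2$ on the support of
$\nu_r$. For $\Re(s)>3$, Proposition \ref{p:nu} and Fubini's theorem
turn \eqref{e:etadef} into
\[
\eta(D_r,s)=\int\sgn(\lambda)\,|\lambda|^{-s}
\Big(1-\frac r{2\lambda}\Big)^{-s}d\nu_r .
\]
Write $(s)_j=s(s+1)\cdots(s+j-1)$. The binomial series gives
\begin{equation}\label{e:binom}
\eta(D_r,s)=\sum_{j\geq0\ \mathrm{even}}\frac{(s)_j}{j!}
\Big(\frac r2\Big)^j\eta(B_r,s+j)
+\sum_{j\geq1\ \mathrm{odd}}\frac{(s)_j}{j!}
\Big(\frac r2\Big)^j\zeta(B_r,s+j).
\end{equation}
Let $|s|\leq R$ and $j\geq R+4$. Then $\eta(B_r,s+j)$ and
$\zeta(B_r,s+j)$ are holomorphic and bounded by
$r^{\Re(s)+j-4}\int\lambda^{-4}d|\nu_r|$. So the $j$-th term is
$O\big(j^R(r^2/2)^j\big)$, and the tail of the series converges
uniformly. By Propositions \ref{p:eta} and \ref{p:zeta},
\eqref{e:binom} continues $\eta(D_r,s)$ meromorphically to $\C$.

We locate the poles term by term, using that $(s)_j$ vanishes at
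$s=0,-1,\ldots,1-j$.
\begin{itemize}
\item For even $j$, the possible poles are simple and lie at $s=1-j$
and $s=2-j$. They are cancelled by $(s)_j$ unless $j=0$.
\item For odd $j$, the poles of $\zeta(B_r,\cdot)$ at odd integers
give at most simple poles at the even integers $s\leq3-j$. The one at
$s=0$ is cancelled by $(s)_j$.
\item For odd $j$, the pole of $\zeta(B_r,\cdot)$ at $2$ gives a pole
at $s=2-j$ of order at most two, and at most one if $\kt=0$. For
$j\geq3$ the factor $(s)_j$ lowers this order by one.
\end{itemize}
At $s=2$ only the terms $j=0,1$ are singular, and their residues add
up to $-2vr^2+r\cdot2vr=0$. This proves (1).

For $j\geq1$ we have $(s)_j/j!=s/j+O(s^2)$. So at $s=0$ the terms
with $j\geq4$ vanish, and
\begin{align*}
\eta(D_r,0)&=\eta(B_r,0)+\frac r2\Res_{s=1}\zeta(B_r,s)
+\frac{r^2}8\Res_{s=2}\eta(B_r,s)
+\frac{r^3}{24}\Res_{s=3}\zeta(B_r,s)\\
&=-\frac v3+\frac{vr^2(1+r^2)}3-\frac{vr^4}4+\frac{vr^4}{12}
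=-\frac v3\Big(1-r^2-\frac{r^4}2\Big).
\end{align*}
Since $v=\Vol(\Sigma_{g,\kappa})/4\pi=(2g-2+\kappa)/2$, this proves
\eqref{e:value} and \eqref{e:limit}.
\end{proof}

\end{document}
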